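# Which local rings are dominant? Koszul algebras and rings of small codepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local ring is dominant if every module of infinite projective dimension generates the residue field in the singularity category. This is the condition under which thick and resolving subcategories can be classified by data on the spectrum. We determine the dominant rings in three classes: Koszul algebras over an uncountable field, local rings of codepth at most three, and Gorenstein local rings of codepth four. We also prove that any local ring whose residue field has a decomposable syzygy is uniformly dominant.

## 1. Introduction

Kobayashi and Saito [KS] prove that every subcategory of $\operatorname{mod}R$ closed under kernels and extensions has the form
$$\mathcal X_f=\{M\mid \operatorname{depth}M_{\mathfrak p}\ge f(\mathfrak p)\text{ for all }\mathfrak p\}$$
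for a Bass function $f$. Resolving subcategories need only be closed under kernels of epimorphisms. Whether they admit a similar description depends on the ring, and Takahashi [T23] isolated the relevant property.

Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring, and let $D_{\rm sg}(R)$ be $D^b(\operatorname{mod}R)$ modulo the perfect complexes. Write $\langle M\rangle_n$ for the objects built from $M$ by shifts, finite sums, summands and at most $n-1$ cones. The ring is **dominant** if, for every nonzero $M\in D_{\rm sg}(R)$, we have $k\in\langle M\rangle_n$ for some $n$. It is **uniformly dominant** [T26] if one $n$ works for all $M$. Kobayashi and Takahashi ask when a local ring has these properties [KT, Question 1.1(1)].

**Previous results.** The principal known classes of dominant rings are:

- hypersurfaces, Burch rings and quasi-fiber products [T23];
- Cohen–Macaulay rings of codimension two that are not complete intersections, and certain rings of small multiplicity [KT];
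- rings of finite Cohen–Macaulay type [MT];
- Golod rings [KM];
- Gorenstein algebras with $\mathfrak m^3=0$ and embedding dimension at least three [Ki]. These were the first Gorenstein examples other than hypersurfaces.

In the other direction, dominant rings are Tor-friendly [T23]: if $\operatorname{Tor}_{\gg0}(M,N)=0$, then $M$ or $N$ has finite projective dimension. The converse holds for non-Gorenstein Cohen–Macaulay rings of multiplicity at most six with infinite residue field [KT, Corollary 1.4].

**New results.** The first applies to every local ring.

**Theorem A.** *If some syzygy of $k$ is decomposable, then $R$ is uniformly dominant.*

This includes fiber products. By [CDEKPU] it includes all Golod rings that are not hypersurfaces. Our main theorem shows that for Koszul algebras the converse holds, apart from hypersurfaces and one further family. For a standard graded algebra $S$, put
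$$\delta(S)=\min\{i+j\mid \operatorname{Ext}^i_S(k,S)_j\neq0\}.$$
If $S$ is Gorenstein, this is the degree of its $h$-polynomial.

**Theorem B.** *Let $S$ be a commutative Koszul algebra, other than a polynomial ring, over an uncountable field $k$ of any characteristic. Let $R$ be its completion at the irrelevant ideal. The following are equivalent.*

1. *$R$ is dominant.*
2. *$R$ is uniformly dominant.*
3. *Either $\delta(S)=1$, or $S$ is Gorenstein with $h$-vector $(1,c,1)$ and $c\ge3$.*

*Moreover, $\delta(S)=1$ if and only if $R$ is a hypersurface or some syzygy of $k$ over $R$ is decomposable.*

For example, the quotient singularity $\mathbb C^{2n}/\{\pm1\}$ is dominant exactly when $n\le2$. Section 6 gives a Tor-friendly ring that is not dominant.

The codepth of $R$ is $\operatorname{edim}R-\operatorname{depth}R$. An embedded deformation is a presentation $\widehat R\cong Q/(f)$, where $(Q,\mathfrak n)$ is local and $f\in\mathfrak n^2$ is a nonzerodivisor.

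**Theorem C.** *Suppose $R$ has codepth at most three, or is Gorenstein of codepth four. The following are equivalent.*

1. *$R$ is dominant.*
2. *$R$ is uniformly dominant.*
3. *$R$ is a hypersurface or has no embedded deformation.*

**Corollary D.** *Let $R$ be an isolated singularity as in Theorem B or C. Condition (3) of that theorem holds if and only if every resolving subcategory containing a module of infinite projective dimension is $\mathcal X_f$ for a Bass function $f$.*

The remaining resolving subcategories are classified in [DT]. We do not characterize dominance for all local rings. Uncountability in Theorem B is used only for (1)⇒(3).

The proofs are guided by an analogy between the homotopy Lie algebra of $R$ and a discrete group. Theorem A corresponds to groups with more than one end, and the exceptional family in Theorem B to surface groups.

## 2. Stable cohomology and Theorem A

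A *local dg algebra* will mean a graded-commutative dg algebra $A=\bigoplus_{i\ge0}A_i$, finite over a noetherian local ring $A_0$, with $H_0(A)\ne0$. Local rings and their Koszul complexes are examples. Let $\mathfrak m$ be the maximal dg ideal and $k=A/\mathfrak m$. The category $D^b(A)$ consists of the dg modules with finitely generated homology. We define $D_{\rm sg}(A)$ and dominance as before. Tensor products over $A$ are derived.

Each $M\in D^b(A)$ has a minimal semifree resolution $G$, whose basis is bounded below and finite in each degree. The basis is finite exactly when $M$ is perfect. Let $G_{(r)}$ be the dg submodule spanned by the basis elements of degree at most $r$.

**Lemma 2.1.** *Let $R\to A$ be a local morphism with $A$ perfect over $R$. If $A$ is uniformly dominant, so is $R$.*

*Proof.* Choose $l$ with $A\in\langle R\rangle_l$ in $D^b(R)$. If $M$ is not perfect over $R$, then $A\otimes_RM$ is not perfect over $A$. So the residue field of $A$ lies in $\langle A\otimes_RM\rangle_n$, with $n$ independent of $M$. Restricting to $R$ gives $k\in\langle M\rangle_{nl}$. ∎

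For the rest of this section assume that $k$ is not perfect. Put
$$U=\operatorname{Ext}^*_A(k,k),\qquad T=\bigoplus_n\operatorname{Hom}_{D_{\rm sg}(A)}(k,k[n]),\qquad E(M)=\operatorname{Ext}^*_A(M,k).$$
Composition makes $E(M)$ a left $U$-module. It is finite-dimensional exactly when $M$ is perfect. Let $F$ be the minimal resolution of $k$.

**Lemma 2.2.** *If $0\ne c\in U^n$ factors through $X$ in $D_{\rm sg}(A)$, then $k[n]$ is a summand of $X\otimes F_{(r)}$ in $D_{\rm sg}(A)$ for every $r\ge n$.*

*Proof.* The map $c\otimes k$ induces a nonzero map $\operatorname{Tor}_n(k,k)\to\operatorname{Tor}_0(k,k)$. The map $k\otimes F_{(r)}\to k\otimes k$ is bijective on homology in degrees at most $r$. Hence $c\otimes F_{(r)}$ is nonzero on $H_n$. Its source and target are finite sums of shifts of $k$, so one of its components $k[n]\to k[n]$ is an isomorphism. That component factors through $X\otimes F_{(r)}$. ∎

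Taking $X=0$ shows that $U\to T$ is injective. For rings this is a theorem of Martsinkovsky [Ma], and the extension $U\subseteq T$ is studied in [AV].

**Lemma 2.3.** *For each $\sigma\in T^n$ there is a perfect $C$ with the following property. If $M$ is not perfect, then for arbitrarily large $m$ there is $c\in U^n$ such that $\sigma-c\colon k[-n]\to k$ factors through $(C\otimes M)[-m]$.*

*Proof.* Write $\sigma=s^{-1}f$, where $f\colon k[-n]\to Y$ and
$$C\xrightarrow{\epsilon}k\xrightarrow{s}Y\xrightarrow{\partial}C[1]$$
is a triangle in $D^b(A)$ with $C$ perfect. Choose $m$ with $\operatorname{Tor}_m(k,M)\ne0$, so large that $\operatorname{Ext}^{n+1-m}(k,C\otimes M)=0$.

Let $G$ be the minimal resolution of $M[-m]$, and choose a basis element $g$ of degree zero. Taking the coefficient of $g$ defines chain maps $\gamma\colon G_{(0)}\to A$ and $\phi\colon G\to k$. By minimality, $g$ defines a section $j\colon k\to k\otimes G_{(0)}$ of $k\otimes\gamma$. With $\mu\colon k\otimes k\to k$ the multiplication, there is a morphism of triangles
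$$\begin{array}{ccccccc}
C\otimes G_{(0)}&\to&C\otimes G&\to&Z&\xrightarrow{\partial'}&C[1]\otimes G_{(0)}\\
\downarrow{\scriptstyle 1\otimes\gamma}&&\downarrow{\scriptstyle\mu(\epsilon\otimes\phi)}&&\downarrow{\scriptstyle\psi}&&\downarrow\\
C&\to&k&\to&Y&\xrightarrow{\partial}&C[1].
\end{array}$$
The map $(\partial f\otimes1)j\colon k[-n]\to C[1]\otimes G_{(0)}$ becomes zero in $C[1]\otimes G$, by the choice of $m$. So it equals $\partial'z$ for some $z\colon k[-n]\to Z$. Then $\partial\psi z=\partial f$, and hence $f-\psi z=sc$ for some $c\in U^n$. Thus $\sigma-c$ factors through $Z$, which is isomorphic to $C\otimes G$ in $D_{\rm sg}(A)$. ∎

In this notation, $u\epsilon=0$ for all $u\in U$ of large degree. Therefore $U^{\ge N}\sigma\subseteq U$ for $N\gg0$. It follows that
$$\Gamma=\{\sigma\in T\mid U^{\ge N}\sigma=0\text{ for }N\gg0\}$$
is a left ideal of $T$. It does not contain $1$.

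**Theorem 2.4.** *The following are equivalent, and they imply that $A$ is uniformly dominant.*

- (a) *$T\neq U+\Gamma$.*
- (b) *There is a perfect $C$ such that, for each nonperfect $M$, the object $k$ is a summand of $(C\otimes M)[-m]$ in $D_{\rm sg}(A)$ for arbitrarily large $m$.*
- (c) *In $D_{\rm sg}(A)$, the object $k$ is a summand of a finite sum of shifts $k[j]$ with $j<0$.*

*For a ring, these follow from the next condition. For a complete ring they are equivalent to it.*

- (d) *The ring is a hypersurface, or some syzygy of $k$ is decomposable.*

*Proof.* (a)⇒(b). Take $\sigma\in T^n$ outside $U+\Gamma$, and $N$ with $U^{\ge N}\sigma\subseteq U$. As $N'$ grows, the sets
$$\{c\in U^n\mid U^i(\sigma-c)=0\text{ for }N\le i\le N'\}$$
form a descending chain of affine subspaces of a finite-dimensional space. Their intersection is empty, so one of them is empty. Hence, for every $c\in U^n$, some left multiple of $\sigma-c$ is a nonzero element of $U$ of degree at most $N'+n$. Now apply Lemmas 2.3 and 2.2.

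Condition (b) gives uniform dominance, since $C\in\langle A\rangle_l$ implies $C\otimes M\in\langle M\rangle_l$. Taking $M=k$ in (b) gives (c).

(c)⇒(a). Write $1=\sum\tau_i\sigma_i$ with each $\sigma_i\in T$ of negative degree. If (a) failed, all the $\sigma_i$ would lie in $\Gamma$, and so would $1$.

(d)⇒(a). A hypersurface satisfies (c) by periodicity. Suppose $\Omega^rk=X\oplus Y$ with $X,Y\ne0$. Then $U^{\ge r}=E(X)\oplus E(Y)$ up to shift. Neither $X$ nor $Y$ is perfect, because $U\to T$ is injective. The idempotent of $T^0$ defined by $X$ acts on $U^{\ge r}$ as the projection onto $E(X)$. It is not a scalar on any $U^{\ge N}$, so it lies outside $U+\Gamma$.

(c)⇒(d). Morphisms between modules in $D_{\rm sg}$ are the colimits of stable morphisms between their syzygies. So for large $n$, the module $\Omega^nk$ is a summand of a sum of a free module and of higher syzygies of $k$. Suppose the ring is complete and all the syzygies are indecomposable. Then Krull–Schmidt gives $\Omega^nk\cong\Omega^{n+j}k$ for some $j>0$. So $k$ has bounded Betti numbers, which characterizes hypersurfaces [A98, §8.1]. ∎

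This proves Theorem A. We record two cases for later use.

**(2.5)** If $A$ has zero differential and a homogeneous socle element $z\in\mathfrak m\setminus\mathfrak m^2$, then (c) holds. Indeed, $k[|z|]$ is a summand of $\mathfrak m$, and $\mathfrak m\cong k[-1]$ in $D_{\rm sg}(A)$.

**(2.6)** A singular Golod ring satisfies (d). Indeed, by [CDEKPU], the syzygy $\Omega^{e+1}k$, where $e=\operatorname{edim}R$, is a direct sum of lower syzygies of $k$.

## 3. A criterion for Gorenstein algebras

The next theorem extends Kimura's theorem for commutative algebras [Ki, Corollary 1.4] and makes it uniform. The idea comes from the work of Kerner and Lukas on regular modules over wild hereditary algebras.

**Theorem 3.1.** *Let $A$ be a finite-dimensional local dg $k$-algebra with zero differential, one-dimensional socle, and $\dim_kA\ge5$. Suppose there are homogeneous $y,z\in\mathfrak m$ with*
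$$y\mathfrak m^2=z\mathfrak m^2=0,\qquad y^2=0,\qquad yz\ne0.$$
*Then $A$ is uniformly dominant.*

*Proof.* Let $s$ span the socle. The algebra $A$ is self-injective, so $(-)^*=\operatorname{Hom}_A(-,A)$ is a duality on $D_{\rm sg}(A)$. This category is Hom-finite with Serre functor $[-|s|-1]$. That is Auslander–Reiten duality; see [J] for dg algebras.

Every map from a perfect object to $k$ factors through some $F_{(r)}$, and $F_{(r)}$ is built from the $A[i]$ with $i\ge0$. Hence the map
$$\operatorname{Ext}^n_A(X,k)\to\operatorname{Hom}_{\rm sg}(X,k[n])$$
is surjective if $\operatorname{Ext}^{>n}_A(X,A)=0$, and bijective if $\operatorname{Ext}^{\ge n}_A(X,A)=0$. In particular, $\operatorname{End}_{\rm sg}(k)=k$. Applying the same observation to $X=M^*$ and using Serre duality, we find that for nonperfect $M$,
$$\operatorname{Hom}_{\rm sg}(M,k[n])\ne0\quad\text{for infinitely many }n<0.\tag{3.2}$$
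By Theorem 2.4(c), we may assume that $k$ is not isomorphic in $D_{\rm sg}(A)$ to any $k[j]$ with $j\ne0$.

Put $N=A/(0:y)$. It has basis $1,z$, and it is isomorphic to $yA$ up to shift. There is a triangle
$$k[|z|]\xrightarrow{a}N\xrightarrow{b}k\xrightarrow{u}k[|z|+1].$$

*Step 1: $k\in\operatorname{thick}(N)$.* Let $\bar A=A/yA$. The element $y$ kills $\mathfrak m^2+yA$ but not $z$. So $z$ is a socle element of $\bar A$ outside the square of its maximal ideal, and $\bar A$ is dominant by (2.5).

Since $y^2=0$, the module $N$ is an $\bar A$-module. Suppose it had a finite minimal resolution over $\bar A$, with a basis element $g$ of top degree. Let $w$ be a socle element of $\bar A$ of top degree. Then $wg$ is a nonzero cycle in the top degree of the resolution, so $|w|+|g|\le|z|$. This forces $|g|=0$, so $N$ is free. That is impossible, since $\dim N=2<\dim\bar A$.

Thus $k\in\operatorname{thick}(\bar A\oplus N)$ in $D^b(\bar A)$. Restrict to $A$ and use $0\to yA\to A\to\bar A\to0$.

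*Step 2: for nonperfect $M$, the map $u$ is not injective on $\bigoplus_n\operatorname{Hom}_{\rm sg}(M,k[n])$.* If it were, it would be bijective for $n\ll0$, because the components are finite-dimensional. Then $\operatorname{Hom}_{\rm sg}(M,N[n])=0$ for $n\ll0$. By Step 1 the same would hold with $k$ in place of $N$, contradicting (3.2).

*Step 3: $a$ and $b$ factor through shifts of $M$.* By Step 2, after shifting $M$ there is $g\colon M\to N$ with $bg\ne0$. Let $\pi\colon A/ks\to N$ be the projection, and let $v\colon k[|z|]\to A/ks$ send $1$ to $z$. Then $\pi v=a$.

We have $A/ks\cong k[|s|+1]$ in $D_{\rm sg}(A)$. Serre duality therefore shows that $\operatorname{Hom}_{\rm sg}(A/ks,k)$ is one-dimensional, and that its elements factor through every nonzero map to $k$. So $b\pi=bg\psi$ for some $\psi$. Hence $\pi=g\psi+ah$ for some $h$, and
$$a=g\psi v+ahv.$$
We have $hv=0$. Otherwise $v$ would be an isomorphism between distinct shifts of $k$, since $\operatorname{End}_{\rm sg}(k)=k$. Thus $a$ factors through $M$.

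The duality $(-)^*$ exchanges $a$ and $b$ up to shifts and scalars. Applying the result to $M^*$ gives the assertion for $b$.

*Step 4.* Let $a$ factor through $\alpha\colon M_1\to N$ and $b$ through $\beta\colon N\to M_2$, where the $M_i$ are shifts of $M$. Let $\rho\colon N\to Z$ be the map to the cone of $\alpha$, and let $\iota\colon W\to N$ be the fiber of $\beta$. Since $\rho a=0$, the map $\rho$ factors through $b$, so $\rho\iota=0$. The octahedral axiom gives $Z\oplus W[1]\in\langle M\rangle_2$. Hence $N\in\langle M\rangle_3$. Since $N$ does not depend on $M$, Step 1 completes the proof. ∎

## 4. Two obstructions, and the proof of Theorem C

Let $R$ be a singular local ring. Then $U=\operatorname{Ext}_R^*(k,k)$ is the enveloping algebra of the homotopy Lie algebra $L=\bigoplus_{i\ge1}L^i$, which contains the squares of its odd elements [A98, §10]. Thus $U$ is a graded-cocommutative Hopf algebra. Brackets denote graded commutators, and elements are homogeneous.

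For any ordered basis of $L$, the ordered monomials with odd elements occurring at most once form a basis of $U$ (the PBW theorem). Put $\mathcal Q=\{1\}$ in characteristic zero and $\mathcal Q=\{1,p,p^2,\dots\}$ in characteristic $p$. The PBW theorem has the following standard consequences.

- $U$ is free on both sides over the enveloping algebra of any Lie subalgebra, and $U(L^{\rm even})$ is a domain.
- The space $P$ of primitive elements of $U$ is spanned by $L$ and the $\zeta^q$, where $\zeta\in L^{\rm even}$ and $q\in\mathcal Q$.
- We have $[L,P]\subseteq L$, and nonzero even primitive elements are nonzerodivisors.

Suppose $0\to F_1\to F_0\to B\to0$ is exact, with the $F_i$ finitely generated graded free $U$-modules. The first map is $E(f)$ for a morphism $f$ between finite sums of shifts of $k$. So $B=E(M)$, where $M$ is the fiber of $f$.

**Lemma 4.1.** *If $R$ is dominant and not a hypersurface, then $\operatorname{ad}\zeta$ is not locally nilpotent on $U$ for any nonzero even $\zeta\in P$.*

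*Proof.* Suppose it is. Then $\zeta$ acts locally nilpotently on $U/U\zeta$, which is $E(M)$ for some $M$. The objects $X$ such that $\zeta$ acts locally nilpotently on $E(X)$ form a thick subcategory. It contains $R$ and $M$, but not $k$. By dominance $M$ is perfect, so $U/U\zeta$ is finite-dimensional. Then $k$ has bounded Betti numbers, and $R$ is a hypersurface. ∎

In the next lemma, and afterwards, Hom and Ext over $U$ include all internal degrees.

**Lemma 4.2.** *Let $B$ have a resolution $0\to F_1\to F_0\to B\to0$ as above. If*
$$\operatorname{End}_U(B)=k\quad\text{and}\quad\operatorname{Hom}_U(k,B)=\operatorname{Ext}^1_U(k,B)=0,$$
*then $R$ is not dominant.*

*Proof.* Let $\mathcal A$ be the category of graded $U$-modules modulo the finite-dimensional ones. By the vanishing hypothesis, morphisms into shifts of $B$ are the same in $\mathcal A$ as over $U$. So in $\mathcal A$ the shifts $B(n)$ have endomorphism ring $k$, and there are no nonzero maps between distinct shifts.

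By Ringel's simplification theorem [R, 1.2], the objects with a finite filtration by shifts of $B$ form a subcategory $\mathcal W\subseteq\mathcal A$ closed under kernels, cokernels and extensions. Hence $\{X\mid E(X)\in\mathcal W\}$ is a thick subcategory of $D^b(R)$. It contains $R$ and an object $M$ with $E(M)=B$. This $M$ is not perfect, since $B$ is infinite-dimensional.

An object of $\mathcal W$ maps nontrivially to only finitely many $B(n)$, whereas $U$ maps nontrivially to infinitely many. So the thick subcategory does not contain $k$. ∎

**Proof of Theorem C.** An embedded deformation gives a nonzero central element of $L^2$ [A89]. So (1)⇒(3) follows from Lemma 4.1, and (2)⇒(1) is trivial.

For (3)⇒(2), we may assume that $R$ is not a hypersurface and has no embedded deformation. Let $K$ be the Koszul complex on a minimal generating set of $\mathfrak m$, and put $A=H(K)$. We use the following structure results, which are also the basis for the study of Tor-friendliness in [AINS].

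(i) For these rings, the minimal resolution of $\widehat R$ over a minimal regular presentation has a dg algebra structure. Consequently $K$ and $A$ are linked by quasi-isomorphisms of local dg algebras; see [AKM], [A89].

(ii) If $R$ is not Gorenstein, then $A=B\ltimes W$ with $W\ne0$ and $B_+W=0$. This is read from the classification of [We] and [AKM], tabulated in [A12, §1]. The class $\mathbf S$ has $B=k$. In the classes $\mathbf T$, $\mathbf B$ and $\mathbf G(r)$, the equality $W=0$ would force, respectively, $A_3=0$, or $\dim A_1=2$, or that $R$ is Gorenstein. None of these is possible. In the class $\mathbf H(p,q)$, it would give an embedded deformation [A89, §3], [A12, §3].

(iii) If $R$ is Gorenstein of codepth $c\in\{3,4\}$, then $A$ is a Poincaré duality algebra of degree $c$, and some nonzero $y\in A_1$ satisfies $yA_1=0$. For $c=3$ we have $A_1^2=0$. For $c=4$ this is read from the classification in [KuM], [A89]. The only algebras on that list without such a $y$ are those of complete intersections and those of class $\mathbf{GH}(p)$ with $\dim A_1=p+1$. Both cases have embedded deformations [A89, §3].

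In case (ii), $A$ is uniformly dominant by (2.5). In case (iii), duality gives $yA_+\subseteq A_c$ and an element $z\in A_{c-1}$ with $yz\ne0$. So Theorem 3.1 applies. In both cases $K$ is uniformly dominant by (i), and $R$ is uniformly dominant by Lemma 2.1. ∎

## 5. Koszul algebras

Let $S=k[s_1,\dots,s_e]/I$ and $R$ be as in Theorem B, with $I$ generated by its space of quadrics $I_2$. We use the following standard facts [PP], [A98, §10].

The algebra $U$ is the quadratic dual of $S$, and it is generated by $L^1=S_1^*$. We have $L^2=I_2^*$, and for $x\in L^1$ the element $x^2$ is evaluation of quadrics at the point $x$.

Consider the complex $S\otimes_kU$ whose differential is left multiplication by the canonical element of $S_1\otimes L^1$. It computes both $\operatorname{Ext}_S(k,S)$ and $\operatorname{Ext}_U(k,U)$. This gives isomorphisms of right $U$-modules
$$\operatorname{Ext}^n_U(k,U)\cong\bigoplus_{i+j=n}\operatorname{Ext}^i_S(k,S)_j.\tag{5.1}$$
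So $\delta(S)$ is the least $n$ with $\operatorname{Ext}^n_U(k,U)\ne0$. It is positive, because $L^2$ contains a nonzerodivisor of $U$.

**Proposition 5.2.** *The ring $R$ satisfies the conditions of Theorem 2.4 if and only if $\delta(S)=1$.*

*Proof.* If $\delta(S)\ge2$, every homomorphism $U^{\ge N}\to U$ extends to $U$. Applying this to $u\mapsto u\sigma$ gives $T=U+\Gamma$.

If $\delta(S)=1$, some homomorphism $\varphi\colon U^{\ge1}\to U$, of degree $n\ge-1$, does not extend to $U$. The functor $E$ is fully faithful on modules with linear resolutions and their degree-zero maps. Since $E(\Omega^jk)=U^{\ge j}$ up to shift, $\varphi$ comes from a map $\Omega^{n+1}k\to\Omega^1k$. This map defines $\sigma\in T^n$ with $u\sigma=\varphi(u)$ for $u\in U^{\ge1}$.

If $\sigma-c\in\Gamma$ for some $c\in U$, then $u\mapsto\varphi(u)-uc$ has finite-dimensional image. It is therefore zero, contrary to the choice of $\varphi$. ∎

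This proves the last assertion of Theorem B, and (3)⇒(2) when $\delta(S)=1$.

Suppose instead that $S$ is Gorenstein with $h$-vector $(1,c,1)$ and $c\ge3$. After a finite extension of $k$, an artinian reduction of $S$ contains linear forms $y,z$ with $y^2=0$ and $yz\ne0$. Regard it as a dg algebra concentrated in degree zero. Theorem 3.1 and Lemma 2.1 then give (2).

It remains to prove (1)⇒(3). We shall construct a module as in Lemma 4.2. As usual, *very general* means outside a countable union of proper Zariski closed subsets of an affine space. Such $k$-points exist because $k$ is uncountable.

### Reductions

**Lemma 5.3.** *Suppose $R$ is dominant, $\delta(S)\ge2$, and $S$ is not of the form $S'[t]$. Then $S$ is not a complete intersection, and the following hold.*

- (H1) *No nonzero even $\zeta\in P$ has locally nilpotent $\operatorname{ad}\zeta$.*
- (H2) *No nonzero $v\in P$ satisfies $[v,L^1]=0$.*
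- (H3) *There is $x\in L^1$ with $x^2\ne0$ such that the quadrics of $I$ vanishing at $x$ have no common factor. In particular, $I_2$ contains two coprime quadrics.*

*Proof.* By (2.6) and Proposition 5.2, $R$ is not Golod. So it is not a hypersurface, and $I$ does not have a linear resolution. Lemma 4.1 gives (H1). This excludes complete intersections, for which $L^2$ is central.

For (H2), let $v\ne0$ be such an element. It is graded-central. By (H1), it is odd and $v^2=0$. If $|v|=1$, the quadrics of $I$ are invariant under translation by $v$, so $S=S'[t]$. This was excluded.

If $|v|\ge3$, then $U'=U(L^{\ge2})$ is free over $k[v]/(v^2)$. So $k$ has infinite projective dimension over $U'$. But $\operatorname{Tor}^{U'}(k,k)=\operatorname{Tor}^U(k,\bigwedge L^1)$. The Koszul resolution over $U$ identifies this with the dual of the Koszul homology of $S$, which is finite-dimensional. This is a contradiction.

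For (H3), note that $\dim I_2\ge3$, since $S$ is neither Golod nor a complete intersection. Choose $x,x'$ with linearly independent squares. Let $H,H'\subset I_2$ be the hyperplanes of quadrics vanishing at them. Suppose both have common factors. These are necessarily linear forms $\ell,\ell'$.

If $\ell$ and $\ell'$ are proportional, then $I$ has height one. Otherwise $H\cap H'=k\ell\ell'$, and $I=(\ell\ell',\ell m,\ell'm')$ for some linear forms $m,m'$. This is the ideal of maximal minors of
$$\begin{pmatrix}\ell&0&m'\\0&\ell'&m\end{pmatrix}.$$
A quadratic ideal of height one has a linear resolution. So does this ideal of minors when it has height two, by Hilbert–Burch. Both cases are excluded. ∎

Assume (H1)–(H3) until the end of Proposition 5.6.

For $a\in U$, put $B_a=U/Ua$. Let $x,y\in L^1$ have linearly independent squares, and let $a\in\{x,x^2\}$ and $b\in\{y,y^2\}$. A suitably ordered PBW basis gives
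$$U\cong k[b]\otimes C\otimes k[a]$$
as coalgebras and as $(k[b],k[a])$-bimodules, for some coalgebra $C$. This has the following consequence.

**(5.4)** The element $b$ acts injectively on $B_a$, so $\operatorname{Hom}_U(B_b,B_a)=0$. The spaces of primitive elements of the coalgebras $U/Ua$, $U/bU$ and $U/(bU+Ua)$ are the quotients of $P$ by $P\cap k[a]$, by $P\cap k[b]$, and by their sum, respectively.

### A module with only scalar endomorphisms

**Proposition 5.5.** *Let $r\ge\binom{e+2}{3}$, let $y,x_1,\dots,x_r\in L^1$ be very general, and put $\xi=y^2$. Let $B$ be the $U$-module with generators $b,a_1,\dots,a_r$ and relations*
$$\xi b=a_1+\dots+a_r,\qquad x_ja_j=0\quad(1\le j\le r).$$
*This presentation is a free resolution of length one, and $\operatorname{End}_U(B)=k$.*

*Proof. Step 1: genericity.* We claim that, for $m\ge1$ and $q\in\mathcal Q$, the polynomial map
$$(x,x')\mapsto(\operatorname{ad}x^2)^m(x'^{\,2q})$$
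on $L^1\times L^1$ is not identically zero.

Suppose it is. Fix $x$ with $\zeta=x^2\ne0$, and let $H\subseteq U$ be the subalgebra of elements killed by a power of $\operatorname{ad}\zeta$. It contains every $x'^{\,2q}$. So $\operatorname{ad}x'^{\,2q}$ induces a linear map $(U/H)^1\to(U/H)^{2q+1}$ depending polynomially on $x'$. At $x'=x$ this map is $(\operatorname{ad}\zeta)^q$, which is injective. It is therefore injective for $x'$ in a dense open set. But it kills the class of $x'$. Hence $L^1\subseteq H$ and $H=U$, contradicting (H1).

We may therefore assume the following.

- The squares of $y,x_1,\dots,x_r$ are pairwise linearly independent.
- For distinct $x,x'$ among these elements, no nonzero element of $P\cap k[x']$ is killed by a power of $\operatorname{ad}x^2$.
- No nonzero form of degree at most three on $L^1$ vanishes at all the $x_j$.

*Step 2: the shape of an endomorphism.* The presentation matrix is triangular with nonzerodivisors on the diagonal. So it is injective, and up to shifts there is an exact sequence
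$$0\to\bigoplus_jB_{x_j}\to B\to B_\xi\to0.$$
By (5.4), there are no nonzero maps between distinct modules among $B_\xi,B_{x_1},\dots,B_{x_r}$. An endomorphism $f$ of $B$ of degree $n$ therefore induces an endomorphism of each, and is determined by these.

Write $f(a_j)=u_ja_j$ and $f(b)\equiv u'b$ modulo the $a_j$. The relations give an element $u\in U^n$ with
$$\xi u'=u\xi,\qquad x_ju_j\in Ux_j,\qquad u\equiv u_j\pmod{\xi U+Ux_j}.$$
If $n<0$, then $f=0$. If $n=0$, then $f$ is a scalar. Assume from now on that $n>0$.

*Step 3: passage to coalgebras.* Let $V\subseteq U/\xi U$ and $V_j\subseteq U/Ux_j$ be the subcoalgebras generated by the classes of $u$ and $u_j$. They are graded and finite-dimensional. We have
$$(x_j\otimes1+1\otimes x_j)\Delta(\bar u_j)=0,$$
and $V_j$ is spanned by the second tensor factors of $\Delta(\bar u_j)$. Hence $x_jV_j\subseteq V_j$. Similarly $V\xi\subseteq V$.

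On primitive elements these actions are given by brackets. It follows that an element of $P$ representing a primitive of $V_j$ is killed by a power of $\operatorname{ad}x_j^2$. Likewise, one representing a primitive of $V$ is killed by a power of $\operatorname{ad}\xi$. By (5.4) and Step 1, both maps
$$V\longrightarrow U/(\xi U+Ux_j)\longleftarrow V_j$$
are injective on primitives. They are then injective, since an element of least degree in either kernel would be primitive. Their images coincide, because both are generated by the common class of $u$ and $u_j$.

If $V=0$, then every $V_j=0$. Also $u\in\xi U$, so $u'\in U\xi$. Thus $f=0$. It remains to exclude $V\ne0$.

*Step 4: a primitive element of top degree.* If $V\ne0$, it has nonzero primitives, since $n>0$. Let $v\in P\setminus k[\xi]$ represent one of maximal degree $d$. Put $w=\xi^q$ if $d=2q$ with $q\in\mathcal Q$, and put $w=0$ otherwise.

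By Step 3 there are $\alpha_j\in k$ such that $v+\alpha_jw$ represents a primitive of $V_j$ of maximal degree. Maximality gives
$$[v,\xi]\in k[\xi],\qquad[x_j,v+\alpha_jw]\in k[x_j].$$
These brackets lie in $L$, and $L\cap k[x]=kx+kx^2$ for $x\in L^1$. Hence $[v,\xi]=0$. Also $[x_j,v+\alpha_jw]=0$ if $d\ge2$. There are three cases.

*Suppose $d=1$.* The cubic map $x\mapsto[x,v]\wedge x^2\in\bigwedge^2L^2$ vanishes at the $x_j$, and hence identically. Take a basis $g_1,g_2,\dots$ of $I_2$ with $g_1,g_2$ coprime. Let $\ell_i(x)$ be the corresponding coordinates of $[x,v]$. Then $\ell_ig_j=\ell_jg_i$ for all $i,j$. This forces $\ell_1=0$, and then all $\ell_i=0$, contradicting (H2).

*Suppose $d\ge2$ and $w=0$.* Then $v$ commutes with the $x_j$, which span $L^1$. This contradicts (H2).

*Suppose $w\ne0$.* The quadratic map $x\mapsto[v,x]\wedge[w,x]$ vanishes at the $x_j$, and hence identically. By (H2), the linear maps $\operatorname{ad}v$ and $\operatorname{ad}w$ on $L^1$ are linearly independent. Two independent linear maps that are pointwise dependent have a common one-dimensional image. So
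$$[v,x]=\ell(x)z,\qquad[w,x]=\ell'(x)z$$
for some $z$ and independent linear forms $\ell,\ell'$. Since $[v,w]=0$, the Jacobi identity gives $\ell'(x)[v,z]=\ell(x)[w,z]$ for all $x$. Hence $[w,z]=0$. Thus $(\operatorname{ad}w)^2$ kills $L^1$, so $\operatorname{ad}w$ is locally nilpotent on $U$. This contradicts (H1). ∎

### A nonzerodivisor on the second Ext module

Put $D=\operatorname{Ext}^2_U(k,U)$. It is a graded right $U$-module with finite-dimensional components.

**Proposition 5.6.** *Suppose $\delta(S)\ge2$. Either some $x\in L^1$ acts injectively on $D$, or some nonzero $d\in D$ satisfies $dL^1=0$.*

*Proof.* Suppose no $x$ acts injectively. Injectivity on each $D^j$ is an open condition on $x$. Since $k$ is uncountable, there is one $j$ such that every $x\in L^1$ has a nonzero kernel on $D^j$.

We suppress internal shifts. For $x^2\ne0$, let $\epsilon_x\in\operatorname{Ext}^1_U(B_x,U)$ be the class of $0\to U\to U\to B_x\to0$. Since $\operatorname{Ext}^1_U(k,U)=0$, composition with $\epsilon_x$ identifies $\operatorname{Ext}^1_U(k,B_x)$ with the kernel of $x$ on $D$.

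Take $x$ as in (H3), and take $0\ne d\in D^j$ with $dx=0$. Write $d=\epsilon_x\alpha$, where $\alpha$ is the class of a nonsplit sequence
$$0\to B_x\to X\to k\to0.$$
Let $O=\{y\in L^1\mid y^2\notin kx^2\}$. By (H3), its complement has codimension at least two. By (5.4), each $y\in O$ acts injectively on $B_x$.

*A general $y\in O$ acts injectively on $X$.* Only the degree of $X$ that maps onto $k$ is in question, so this condition is open. To see that it is nonempty, we may assume $k$ is algebraically closed.

If it were empty, each $y\in O$ would kill a unique homogeneous lift $v(y)\in X$ of $1\in k$. By Cramer's rule, $y\mapsto v(y)$ is a regular map from $O$ to an affine space. It extends to $L^1$, by the codimension condition. It is invariant under scaling, so it is constant. Its value is killed by $L^1$ and splits the sequence, a contradiction.

*Every such $y$ kills $d$.* Choose $0\ne d'\in D^j$ with $d'y=0$, and write $d'=\epsilon_y\alpha'$. We tensor $U$-modules over $k$ using the Hopf structure. The class $\alpha\otimes B_y$ is represented by
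$$0\to B_x\otimes B_y\to X\otimes B_y\to B_y\to0.$$
The tensor identity gives $X\otimes B_y\cong U\otimes_{k[y]}X$. This module is free, because $X$ is bounded below and torsion-free over $k[y]$. Hence $\epsilon_y=\rho\circ(\alpha\otimes B_y)$ for some homomorphism $\rho\colon B_x\otimes B_y\to U$.

Computing $\alpha\otimes\alpha'$ in its two orders gives
$$d'=\rho\circ(\alpha\otimes B_y)\circ\alpha'=\pm\,\rho\circ(B_x\otimes\alpha')\circ\alpha.$$
The class $\rho\circ(B_x\otimes\alpha')$ lies in $\operatorname{Ext}^1_U(B_x,U)$, which is generated by $\epsilon_x$ as a right $U$-module. So $d'\in dU$. Since $d$ and $d'$ have the same degree, they are proportional. Thus $dy=0$.

This holds for a dense set of $y$, so $dL^1=0$. ∎

The next lemma adapts an idea from Farrell's theorem on Poincaré duality groups [F].

**Lemma 5.7.** *If $\delta(S)\ge2$ and some nonzero $d\in D$ satisfies $dL^1=0$, then $S$ is Gorenstein.*

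*Proof.* Let $\omega$ be the graded dualizing complex of $S$. Normalize it so that the duality $(-)^\dagger=\mathbf R\!\operatorname{Hom}_S(-,\omega)$ fixes $k$. Let $G$ be the minimal graded free resolution of $\omega$. Duality identifies $\operatorname{Ext}_S(k,S)$ with $\operatorname{Ext}_S(\omega,k)$. Since $\delta(S)\ge2$, each $G_n$ is generated in degrees at most $n-2$.

By (5.1), the element $d$ corresponds to a nonzero map $G_i\to k(2-i)$, for some $i$, that is killed by $\operatorname{Ext}^1_S(k,k)$. Lift it to $\gamma\colon G_i\to S(2-i)$. Being killed by $\operatorname{Ext}^1_S(k,k)$ means that the entries of $\gamma\partial_{i+1}$ lie in $S_{\ge2}$. These entries have degree at most one, so they vanish. Thus $\gamma$ defines a morphism $\omega\to S[i]$, where we now ignore the grading.

Let $C=G_{\le i}$, and let $h$ be the composite $C\to\omega\to S[i]$. Then $k\otimes h\ne0$. Write $(-)^*=\operatorname{Hom}_S(-,S)$. The morphism
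$$h^\dagger=h^*\otimes\omega\colon\ \omega[-i]\to C^*\otimes\omega$$
becomes a split monomorphism after applying $k\otimes^{\mathbf L}_S-$. It also factors through $\omega^\dagger=S$. Hence $\operatorname{Tor}^S(k,\omega)$ is one-dimensional, and $S$ is Gorenstein. ∎

### Proof of (1)⇒(3) in Theorem B

Condition (3) is unchanged by adjoining a variable to $S$. Also, dominance of $R'[[t]]$ implies dominance of $R'$: apply it to $M[[t]]$ and take the derived reduction modulo $t$. So we may assume that $S$ is not of the form $S'[t]$.

Suppose $R$ is dominant and $\delta(S)\ge2$. Then Lemma 5.3 applies. We first show that no $x\in L^1$ acts injectively on $D$.

Suppose some $x$ does. Let $F_1,F_0$ be the graded free modules in the presentation of Proposition 5.5. On the affine space of degree-zero maps $Z\colon F_1\to F_0$, consider three conditions.

- (α) $Z$ is injective.
- (β) The endomorphism ring of the two-term complex $Z$, modulo homotopy and including all internal degrees, is $k$.
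- (γ) $\operatorname{Ext}^2_U(k,Z)$ is injective.

Each is a countable intersection of open conditions, one for each internal degree. For (β), this is upper semicontinuity of the middle cohomology of a three-term complex of finite-dimensional spaces.

The presentation in Proposition 5.5 satisfies (α) and (β). The diagonal map $\operatorname{diag}(x^2,x,\dots,x)$ satisfies (γ). So a very general $Z$ satisfies all three.

Its cokernel $B$ has $\operatorname{End}_U(B)=k$. Since $\operatorname{Ext}^{\le1}_U(k,U)=0$, we have $\operatorname{Hom}_U(k,B)=0$, and (γ) gives $\operatorname{Ext}^1_U(k,B)=0$. By Lemma 4.2, this contradicts dominance.

By Proposition 5.6 and Lemma 5.7, it follows that $D\ne0$ and $S$ is Gorenstein. Thus $\delta(S)=2$, and the $h$-vector is $(1,c,1)$. Since $S$ is not a complete intersection, $c\ge3$. ∎

## 6. Consequences

**Proof of Corollary D.** We show that, for an isolated singularity, the stated property of resolving subcategories is equivalent to dominance.

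Let $R$ be dominant, and let $\mathcal X$ be a resolving subcategory containing a module of infinite projective dimension. The complexes whose sufficiently high syzygies lie in $\mathcal X$ form a thick subcategory of $D^b(R)$. It contains $R$, and by dominance it contains $k$. These two objects generate $D^b(R)$ for an isolated singularity [T14]. So every module has a syzygy in $\mathcal X$.

By [T21, Corollary 4.6 and Proposition 5.3], such a resolving subcategory equals $\mathcal X_f$, where $f(\mathfrak p)=\inf_{X\in\mathcal X}\operatorname{depth}X_{\mathfrak p}$. This $f$ is a Bass function by [KS, §6].

Conversely, let $M$ have infinite projective dimension. The modules in $\operatorname{thick}(R\oplus M)$ form a resolving subcategory. If it equals some $\mathcal X_f$, it contains $\Omega^{\dim R}k$, by the depth lemma. Hence $k\in\operatorname{thick}(R\oplus M)$. ∎

**Example 6.1.** Let $k$ be uncountable. By Theorem B, a singular Gorenstein Koszul algebra has dominant completion exactly when its $h$-vector is $(1,1)$, or $(1,c,1)$ with $c\ge3$.

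The second Veronese ring of $k[s_1,\dots,s_{2n}]$ and the Segre ring of $\mathbb P^n\times\mathbb P^n$ are Gorenstein Koszul isolated singularities with $\delta=n$. Their completions are therefore dominant exactly when $n\le2$. For $n\ge3$, their singularity categories have nonzero proper thick subcategories, although the singular locus is a single point.

**Example 6.2 (Tor-friendly but not dominant).** Over an uncountable field, let
$$S=k[s_1,\dots,s_5]/(s_i^2,\ s_is_{i+1}\mid i\in\mathbb Z/5).$$
This Koszul algebra is not Gorenstein, and its Hilbert series is $1+5t+5t^2$.

Suppose two nonfree modules had $\operatorname{Tor}_{\gg0}=0$. By [HSV, §2], there would be two positive integers whose sum is the embedding dimension and whose product is the type. Both invariants equal $5$, which is impossible. So $S$ is Tor-friendly.

Here $U=k\langle x_1,\dots,x_5\rangle/(x_ix_{i+2}+x_{i+2}x_i)$. It is free over each skew polynomial subring $H_i$ generated by $x_i,x_{i+2}$, so $\operatorname{Ext}^1_{H_i}(k,U)=0$. Given a homomorphism $\varphi\colon U^{\ge1}\to U$, there are therefore $c_i\in U$ with
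$$\varphi(x_i)=x_ic_i,\qquad\varphi(x_{i+2})=x_{i+2}c_i.$$
The $x_i$ are nonzerodivisors, so all the $c_i$ coincide, and $\varphi$ extends to $U$. Thus $\delta(S)\ge2$, and $S$ is not dominant by Theorem B.
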